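\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\vp}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lip}{\operatorname{lip}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic uniform smoothness has no metric test-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that no family of metric spaces characterizes, by bi-Lipschitz
preclusion, the reflexive Banach spaces that admit an equivalent asymptotically
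uniformly smooth norm. This settles in the negative the problem left open in the
asymptotic Ribe program by Baudier, Causey, Dilworth, Kutzarova, Randrianarivony,
Schlumprecht and Zhang. The result follows from an embedding theorem. There are
three separable reflexive spaces, none of them asymptotically uniformly
smoothable, such that every metric space that embeds bi-Lipschitzly into all
three also embeds into a reflexive space whose modulus of asymptotic uniform
smoothness is at most that of Hilbert space. No compactness, discreteness or
dimension assumption is made on the metric space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Many linear properties of a Banach space can be read off from the metric spaces
it contains. Write $c_Y(M)$ for the infimum of the distortions of bi-Lipschitz
embeddings of a metric space $M$ into a Banach space $Y$. A family
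$(M_i)_{i\in I}$ of metric spaces is a \emph{family of test-spaces} for a class
$\cB_P$, within an ambient class $\cB_{amb}$, if for every $Y\in\cB_{amb}$
\[
Y\in\cB_P\iff \sup_{i\in I}c_Y(M_i)=\infty .
\]
In the local theory, test-spaces exist for super-reflexivity \cite{Bo,JS}, for
non-trivial type \cite{BMW} and for non-trivial cotype \cite{MN}.

In the asymptotic theory, super-reflexivity splits into two classes, denoted
$\langle AUC\rangle$ and $\langle AUS\rangle$. They consist of the spaces with an
equivalent asymptotically uniformly convex, respectively asymptotically uniformly
smooth, norm. Recall that the norm of $Y$ is asymptotically uniformly smooth if
\[
\overline\rho_Y(t):=\sup_{\|y\|=1}\ \inf_{\dim Y/Y_0<\infty}\
\sup_{z\in Y_0,\,\|z\|=1}\|y+tz\|-1
\]
is $o(t)$ as $t\to0$. For separable spaces, membership in $\langle AUS\rangle$
means that the Szlenk index is at most $\omega$ \cite{KOS}.

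Baudier, Kalton and Lancien \cite{BKL} proved that the countably branching trees
are test-spaces for $\langle AUC\rangle\cap\langle AUS\rangle$ within the
reflexive spaces; see \cite{MS} for higher ordinals. Baudier, Causey, Dilworth,
Kutzarova, Randrianarivony, Schlumprecht and Zhang \cite{B+} isolated the first
class. They showed that the countably branching diamonds are test-spaces for
$\langle AUC\rangle$ within the reflexive spaces with an unconditional asymptotic
structure. Recent examples \cite{Ba,OA} show that the diamonds do not do this in
general, even for reflexive spaces, and transfinite diamonds are studied in
\cite{BLP}. The second class is the one entry marked as open in the table of
asymptotic characterizations \cite[Table 2]{B+}.

\begin{problem}\label{Pb}
Is there a family of test-spaces for $\langle AUS\rangle$ within the class of
reflexive Banach spaces?
\end{problem}

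Some restriction on the ambient class is needed, because $c_0$ is asymptotically
uniformly smooth and contains every separable metric space \cite{Ah}. Reflexivity
removes this obstruction, since a separable Banach space that embeds
bi-Lipschitzly into a reflexive space embeds into it linearly
\cite[Chapter 7]{BL}. There was further evidence for a positive answer. The class
$\langle AUS\rangle$ is stable under uniform homeomorphisms \cite{GKL}. Its
reflexive members satisfy concentration inequalities on the Hamming graphs
\cite{KR}, and such an inequality characterizes the reflexive asymptotic-$c_0$
spaces \cite{BLMS}. We show that the answer is nevertheless negative.

\subsection{Content of the article}
Our main result is the following.

\begin{mainthm}\label{A}
There is no family of test-spaces for $\langle AUS\rangle$ within the class of
reflexive Banach spaces. There is no sequence of test-spaces for
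$\langle AUS\rangle$ within the class of separable reflexive Banach spaces.
\end{mainthm}

In Section \ref{S2} we describe three separable reflexive spaces outside
$\langle AUS\rangle$: Tsirelson's space $T$, a space $S$ of type $2$, and a tree
space $X$. Theorem \ref{A} follows from an embedding theorem for their common
subsets.

\begin{mainthm}\label{B}
For every $K\ge1$ there is $C(K)<\infty$ with the following property. A metric
space that embeds with distortion at most $K$ into each of $T$, $S$ and $X$
embeds with distortion at most $C(K)$ into a reflexive space $Z$ with a
$1$-unconditional basis such that
\begin{equation}\label{upper}
\|z+z'\|^2\le\|z\|^2+\|z'\|^2\quad\text{whenever $z,z'$ have disjoint supports.}
\end{equation}
\end{mainthm}

The difficulty is to make $Z$ reflexive. For this, the difference quotients of
the embedding must form a relatively weakly compact set. If new coordinates are
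used at each scale, as in \cite{Ah}, this already fails for a segment. So the
directions in which the metric space contains curves have to be identified and
treated separately.

In Section \ref{S3} we prove that a Lipschitz function on a closed subset of $T$
can be flattened near a $G_\delta$ set that contains no fragment of a curve along
which the function grows fast. In Section \ref{S4} we attach a set of directions
to each point. Since $T$ is asymptotically $\ell_1$ and $S$ has type $2$, these
directions can move to new blocks of coordinates only a bounded number of times.
In Section \ref{S5} this is used to separate the pairs of points whose difference
is visible in the first coordinates. The other pairs are separated by means of
the tree structure of $X$, and Theorem \ref{B} follows. Theorem \ref{A} is
deduced in Section \ref{S6}.

Several ideas come from earlier work. Widths, width functions and weak tangent
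fields are due to Alberti, Cs\"ornyei and Preiss \cite{ACP}; see \cite{DES} for
tangent fields in Hilbert space. Lipschitz functions on compact unrectifiable
metric spaces were flattened by Bate \cite{Bate} and by Aliaga, Gartland,
Petitjean and Proch\'azka \cite{AGPP}. Proposition \ref{width} is an
infinite-dimensional relative, for $G_\delta$ sets, of the theorem announced by
M\'ath\'e that purely unrectifiable Borel subsets of $\br^n$ are uniformly purely
unrectifiable. None of these results is used in the proofs.

\section{Three reflexive spaces}\label{S2}

\subsection{Definitions}
Banach spaces are real. Let $T$ be Tsirelson's space in the form given in
\cite{FJ}. It is reflexive and has a $1$-unconditional basis such that
\begin{equation}\label{tsi}
\Big\|\sum_{j=1}^n b_j\Big\|\ge\frac12\sum_{j=1}^n\|b_j\|
\end{equation}
for successive blocks $b_1,\dots,b_n$ supported in $[n,\infty)$. We write $Q_n$
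for the projection of $T$ onto the coordinates larger than $n$.

Let $R$ be a separable reflexive space of type $2$ that is not super-reflexive.
One can take an $\ell_2$-sum of finite-dimensional subspaces of James's
non-reflexive space of type $2$ \cite{Ja}. Then $S:=L_2([0,1],R)$ is separable,
reflexive and of type $2$.

For $k\ge1$ let $\cT_k$ be a copy of the tree of sequences of integers of length
at most $k$, with root $o_k$. Let $\cT$ be the disjoint union of the $\cT_k$,
enumerated so that every node comes after its predecessors. For
$x\in\ell_2(\cT)$ and $s\in\cT$ put
\[
\sigma_s(x)=\sup_{t\succeq s}\sum_{s\preceq u\preceq t}|x(u)|,\qquad
\|x\|_X=\|x\|_2+\Big(\sum_k\sigma_{o_k}(x)^2\Big)^{1/2},
\]
and let $X$ be the space on which this norm is finite. Since
$\sigma_{o_k}\le\sqrt{k+1}\,\|\cdot\|_2$, the space $X$ is isomorphic to an
$\ell_2$-sum of renormings of $\ell_2$. Hence it is reflexive, and its unit
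vectors form a $1$-unconditional basis.

\begin{lemma}\label{notAUS}
None of $T$, $S$, $X$ belongs to $\langle AUS\rangle$.
\end{lemma}

\begin{proof}
In a space from $\langle AUS\rangle$, a weakly null tree of height $n$ in the
unit ball has a branch whose sum has norm $o(n)$ \cite{KOS}. The unit vectors of
$T$ and of $X$ give trees for which this fails. If $S\in\langle AUS\rangle$, then
$S^*=L_2([0,1],R^*)\in\langle AUC\rangle$. But $L_2([0,1],R^*)$ belongs to
$\langle AUC\rangle$ only if $R^*$ is super-reflexive, by the last corollary
of \cite{B+}.
\end{proof}

\subsection{Conventions}
Lebesgue measure is denoted by $|\cdot|$. A Lipschitz map from a compact subset
of $\br$ into a reflexive space extends affinely across the gaps, and is
differentiable almost everywhere. For a map $f$ on a metric space, $\lip f(x)$ is
the infimum of the Lipschitz constants of $f$ on neighborhoods of $x$. We shall
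use twice that
\begin{equation}\label{phase}
|ae^{\mathrm i\phi}-be^{\mathrm i\psi}|\ge\tfrac1\pi\max\{a,b\}\,|\phi-\psi|
\qquad(a,b\ge0,\ |\phi-\psi|\le\pi).
\end{equation}
This follows from
$a|e^{\mathrm i\phi}-e^{\mathrm i\psi}|\le2|ae^{\mathrm i\phi}-be^{\mathrm i\psi}|$.

\section{Flattening Lipschitz functions on subsets of Tsirelson's space}\label{S3}

This section is devoted to the following statement.

\begin{theorem}\label{flat}
Let $(M,d)$ be a bounded complete metric space that embeds bi-Lipschitzly into
$T$. Let $g\colon M\to\br$ be Lipschitz and let $E\subset M$ be a $G_\delta$ set.
Assume that there is no $2$-Lipschitz map $\gamma\colon A\to E$, with
$A\subset\br$ compact and $|A|>0$, such that $g(\gamma(t))=t$ for all $t\in A$.
Then for every $\eta>0$ there is $\tilde g\colon M\to\br$ such that
\begin{enumerate}[i)]
\item $|\tilde g-g|\le\eta$,
\item $|\tilde g(x)-\tilde g(y)|\le|g(x)-g(y)|+d(x,y)$ for all $x,y\in M$,
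\item every point of $E$ has a neighborhood on which $\tilde g$ is $1$-Lipschitz.
\end{enumerate}
\end{theorem}

We give $\Omega=[0,1]\times T$ the metric $\max\{|s-t|,\|x-y\|\}$. For a curve
$f\colon[0,1]\to T$ we write $z_t=(t,f(t))$.

\subsection{A substitute for compactness}
The first lemma says that most points of a curve determine a finite-dimensional
space that approximates the curve on an interval around them.

\begin{lemma}\label{curves}
Let $V\subset\Omega$ be open and $0<\kappa<1$. There is a locally bounded
function $n\colon V\to\bn$ with the following property. For every $1$-Lipschitz
$f\colon[0,1]\to T$ there is a finite family $\mathcal D$ of closed dyadic
intervals with disjoint interiors, covering $\{t:z_t\in V\}$ up to measure
$\kappa$, such that whenever $t\in\Delta\in\mathcal D$, the set $V$ contains the
closed ball of radius $|\Delta|$ about $z_t$, and
\[
\frac1{n(z_t)}\le|\Delta|\le\kappa,\qquad
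\sup_{u\in\Delta}\|Q_{n(z_t)}f(u)\|\le\kappa|\Delta|.
\]
\end{lemma}

\begin{proof}
Since $T^*$ is separable, there is a Fr\'echet smooth norm on $T$ with
$\|\cdot\|\le\|\cdot\|'\le2\|\cdot\|$ \cite[Chapter II]{DGZ}. Its derivative
$D\colon T\setminus\{0\}\to T^*$ is norm continuous and bounded by $2$.

Call $s\colon\Omega\to[0,1]$ a \emph{gauge} if it is $\frac1{10}$-Lipschitz and
$\{s>0\}=V$. If $p\ge1$ is locally bounded on $V$, there is a gauge $s\le1/p$.
Indeed, extend $1/p$ by $0$ and take its largest $\frac1{10}$-Lipschitz minorant.

Let $\vp=\kappa/6$ and fix an integer $m\ge2/\vp^2$. We choose gauges
$s_1,\dots,s_{m+1}$, and put $n_i=\lceil1/s_i\rceil$ on $V$, so that $s_1\le1/m$,
$n_{i+1}\ge8/s_i$, and for $z=(t,x)\in V$
\begin{equation}\label{gauge}
\|Q_kx\|'>\vp s_i(z)\ \Longrightarrow\ k<n_{i+1}(z)\ \text{ and }\
\|Q_{n_{i+1}(z)}^*D(Q_kx)\|\le\vp .
\end{equation}
This only requires $n_{i+1}$ to exceed a locally bounded function. Indeed, near a
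given point $(t_0,x_0)\in V$ the left-hand side of \eqref{gauge} can hold only
for finitely many $k$, all with $Q_kx_0\ne0$. For these $k$ the map
$x\mapsto D(Q_kx)$ is continuous at $x_0$, and the basis of $T$ is shrinking. Put
$n=n_{m+1}$.

Let $f$ be given and let $O=\{t:z_t\in V\}$. For almost every $t\in O$ the numbers
\[
b_i(t)=\|(Q_{n_i(z_t)}-Q_{n_{i+1}(z_t)})f'(t)\|,\qquad 1\le i\le m,
\]
have sum at most $2$, by \eqref{tsi}. Fix $i$ with $\int_Ob_i\le\vp^2$. The
maximal dyadic intervals $\Delta$ with $|\Delta|\le\min_{t\in\Delta}s_i(z_t)$
cover $O$. By maximality, $|\Delta|\le s_i(z_t)\le3|\Delta|$ for $t\in\Delta$.
Those with $\int_\Delta b_i>\vp|\Delta|$ have total length at most $\vp$. Let
$\mathcal D$ be a finite family of the remaining ones that covers $O$ up to
measure $2\vp$.

Let $t\in\Delta\in\mathcal D$ and $k=n_{i+1}(z_t)$. Then
$k\ge2/|\Delta|\ge n_i(z_u)$ for all $u\in\Delta$. The Lipschitz function
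$\phi(u)=\|Q_kf(u)\|'$ satisfies $\phi(t)\le3\vp|\Delta|$, by \eqref{gauge}. At
almost every $u\in\Delta$ with $\phi(u)>3\vp|\Delta|$, the implication
\eqref{gauge} at $z_u$ gives
\[
|\phi'(u)|=|\langle D(Q_kf(u)),Q_kf'(u)\rangle|\le2b_i(u)+\vp .
\]
Hence $\phi\le6\vp|\Delta|$ on $\Delta$. As $k\le n(z_t)$, the last assertion of
the lemma follows. The others follow from $2/k\le|\Delta|\le s_i(z_t)\le1/m$.
\end{proof}

\subsection{Sets of width zero}
Let $M,g,E$ be as in Theorem \ref{flat}. After multiplying $g$, $d$ and $\eta$ by
the same constant and translating $g$, we may assume that $g(M)\subset(0,1)$. We
may also assume that $M$ is a closed subset of $T$ and that
$\|x-y\|\le d(x,y)\le L\|x-y\|$ for some $L$. The set
$\hat E=\{(g(x),x):x\in E\}$ is a $G_\delta$ subset of $\Omega$.

A \emph{graph} is a compact set $\Gamma\subset[0,1]\times M$, possibly empty,
such that $d(x,y)\le|s-t|$ for all $(s,x),(t,y)\in\Gamma$. For $U\subset\Omega$
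open, let $|U|_\Gamma$ be the measure of the projection of $U\cap\Gamma$ to
$[0,1]$. For $A\subset[0,1]\times M$ put
\[
w(A)=\inf_{U\supset\hat E\text{ open}}\ \sup_{\Gamma\subset A}|U|_\Gamma .
\]

\begin{lemma}\label{refine}
Let $A\subset[0,1]\times M$ be closed, let $V\supset\hat E$ be open, and let
$\vp>0$. There are finitely many closed sets $A_j\subset A\cap V$ of diameter at
most $\vp$, lying over pairwise disjoint closed intervals, such that
$\sum_jw(A_j)\ge w(A)-\vp$, and $d(x,x')\le2|t-t'|$ whenever $(t,x)$ and
$(t',x')$ belong to different sets $A_j$.
\end{lemma}

\begin{proof}
Let $\kappa\le1/4$ be small, and let $n(\cdot)$ be given by Lemma \ref{curves}.
We may assume that $w(A)>\kappa$. For $k\in\bn$ fix a finite $\kappa/k$-net $F_k$
in the totally bounded set $[0,1]\times(\mathrm{Id}-Q_k)M$. Consider the finitely
many sets
\[
B=\{z\in A\cap(\Delta\times M):\dist(z,F)\le2\kappa|\Delta|\},
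\]
where $\emptyset\ne F\subset F_k$ and $\Delta$ is dyadic with $|\Delta|\ge1/k$.
Choose an open set $U_k\supset\hat E$ such that $|U_k|_\Gamma\le w(B)+\kappa/k$
for each of these sets $B$ and each graph $\Gamma\subset B$. We may take the
$U_k$ decreasing. Let $U$ be the interior of $\{z\in V:z\in U_{n(z)}\}$. It
contains $\hat E$, because $n(\cdot)$ is locally bounded. So there is a graph
$\Gamma\subset A$ with $|U|_\Gamma\ge w(A)-\kappa$. Extend $\Gamma$ to a
$1$-Lipschitz curve $f\colon[0,1]\to T$, and take the family $\mathcal D$ of
Lemma \ref{curves}.

For $\Delta\in\mathcal D$ such that $\Gamma_\Delta=\Gamma\cap(\Delta\times M)$ is
not empty, put
\[
A_\Delta=\{z\in A\cap(\Delta\times M):\dist(z,\Gamma_\Delta)\le4\kappa|\Delta|\}.
\]
This set lies in $V$ and has diameter at most $3\kappa$. Let
$k=\min_{t\in\Delta}n(z_t)$. Then $U\cap\Gamma_\Delta\subset U_k$,
$|\Delta|\ge1/k$, and every point of $\Gamma_\Delta$ is within $2\kappa|\Delta|$
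of $F_k$. Let $F$ consist of the points of $F_k$ within $2\kappa|\Delta|$ of
$\Gamma_\Delta$. The corresponding set $B$ satisfies
$\Gamma_\Delta\subset B\subset A_\Delta$. Therefore
$|U|_{\Gamma_\Delta}\le w(A_\Delta)+\kappa|\Delta|$, and
\[
w(A)\le3\kappa+\sum_\Delta w(A_\Delta).
\]

Put $\lambda=4(L+1)\kappa$. Let $A'_\Delta$ be the part of $A_\Delta$ whose first
coordinate is at distance at least $\lambda|\Delta|$ from the endpoints of
$\Delta$. Then $w(A'_\Delta)\ge w(A_\Delta)-2\lambda|\Delta|$. Let
$(t,x)\in A'_\Delta$ and $(t',x')\in A'_{\Delta'}$ with $\Delta\ne\Delta'$.
Comparing these points with the nearest points of $\Gamma_\Delta$ and
$\Gamma_{\Delta'}$ gives
\[
d(x,x')\le|t-t'|+\lambda(|\Delta|+|\Delta'|)\le2|t-t'|.
\]
For small $\kappa$ the sets $A'_\Delta$ are as required.
\end{proof}

\begin{proposition}\label{width}
$w([0,1]\times M)=0$.
\end{proposition}

\begin{proof}
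Suppose that this number is $2c>0$, and write $\hat E=\bigcap_pV_p$ with $V_p$
open. Apply Lemma \ref{refine} repeatedly, starting from $[0,1]\times M$. We get
nested finite families $\mathcal A_p$ of nonempty closed subsets of $V_p$, of
diameter at most $1/p$, with $\sum_{A\in\mathcal A_p}w(A)>c$. Let $\pi(A)$ be the
closure of the projection of $A$ to $[0,1]$. The sets $\pi(A)$,
$A\in\mathcal A_p$, are disjoint, and $|\pi(A)|\ge w(A)$. Hence the compact set
$A_\infty=\bigcap_p\bigcup_{A\in\mathcal A_p}\pi(A)$ has measure at least $c$.

Each $t\in A_\infty$ determines a decreasing sequence of sets, one from each
$\mathcal A_p$. By completeness they shrink to a point $(t,\gamma(t))\in\hat E$.
The sequences of two distinct points $t,t'$ split at some stage, so
$d(\gamma(t),\gamma(t'))\le2|t-t'|$. This contradicts the hypothesis of
Theorem \ref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
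Choose an open set $U\supset\hat E$ with $|U|_\Gamma\le\eta$ for all graphs
$\Gamma$. For $(t,x)\in\br\times M$ put
\begin{align*}
W(t,x)&=\sup\{|U|_\Gamma: d(y,x)\le t-s\text{ for all }(s,y)\in\Gamma\},\\
\Phi(t,x)&=\inf_{u\ge t}\,(u-W(u,x)).
\end{align*}
Then $t-\eta\le\Phi(t,x)\le t$, and $\Phi$ is nondecreasing in $t$. If
$h\ge d(x,y)$, then $W(u+h,y)\ge W(u,x)$, and so $\Phi(t+h,y)\le\Phi(t,x)+h$.
Thus $\Phi$ is $1$-Lipschitz in each variable.

Suppose that $[t,t']\times\{x\}\subset U$ and $t\le u\le t'$. Adding the segment
$[u,t']\times\{x\}$ to a graph shows that $W(t',x)\ge W(u,x)+t'-u$. Hence
$\Phi(t,x)=\Phi(t',x)$. So $\Phi$ does not depend on $t$ near each point of
$\hat E$, and $\tilde g(x)=\Phi(g(x),x)$ satisfies i)--iii).
\end{proof}

\section{Tangent directions of a common subset}\label{S4}

Let $Y=T\oplus_\infty S\oplus_\infty X$, and write $u=(u_T,u_S,u_X)$ for
$u\in Y$. Until the proof of Theorem \ref{B}, $M$ is a closed subset of $Y$ of
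diameter at most $1$, with $0\in M$ and
\begin{equation}\label{K}
\|x-y\|\le K\min\{\|(x-y)_T\|,\|(x-y)_S\|,\|(x-y)_X\|\}\qquad(x,y\in M).
\end{equation}
The constants $C_1,C_2,\dots$ are at least $1$ and depend only on $K$.

\subsection{Compatible cones}
Fix a countable dense subset of the unit sphere of $Y$ whose elements have
finitely supported $T$- and $X$-components. A \emph{cone} is a pair $(v,\vp)$
with $v$ in this set and $\vp\in\{2^{-k}:k\ge1\}$. A \emph{$(v,\vp)$-fragment} is
a map $\gamma$ from a compact subset of $[0,1]$ into $M$ such that
\[
\|\gamma(s)-\gamma(t)-(s-t)v\|\le\vp|s-t|\quad\text{for all }s,t.
\]
A set of cones is \emph{compatible} if, for any finitely many $(v_j,\vp_j)$ in it
and any $w=\sum_ja_jv_j$,
\begin{equation}\label{comp}
\|w\|\le K\min\{\|w_T\|,\|w_S\|\}+8K\sum_j|a_j|\vp_j .
\end{equation}
The open $\rho$-neighborhood of a set $A$ is denoted by $A^\rho$.

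\begin{lemma}\label{cover}
Let $(v_j,\vp_j)_{j=1}^n$ be incompatible and let $\eta>0$. There are
$\rho\in(0,1]$ and sets $U_1,\dots,U_n$ covering $M$ such that
$|\gamma^{-1}(U_j^\rho)|\le\eta$ for every $j$ and every $(v_j,\vp_j)$-fragment
$\gamma$.
\end{lemma}

\begin{proof}
Let $w=\sum a_jv_j$ violate \eqref{comp}. We may assume that $0<|a_j|\le1$, since
we can take $U_j=\emptyset$ when $a_j=0$. Fix $N\ge3n/\eta$. Choose scales
$s_\alpha\in(0,1]$, indexed by the words $\alpha\in\{1,\dots,N\}^n$, any two of
which differ by a factor larger than $2/\min_j\vp_j$. Put
$\rho=\frac12\min_{\alpha,j}s_\alpha|a_j|\vp_j$.

Let $A_\emptyset=M$. For a word $\beta$ of length $j\in[1,n]$ with predecessor
$\beta^-$, let $A_\beta$ be the set of $x\in A_{\beta^-}$ such that
\[
\dist(x+s_\alpha a_jv_j,A_{\beta^-})<4s_\alpha|a_j|\vp_j
\quad\text{for all $\alpha$ extending $\beta$},
\]
and let $B_\beta=A_{\beta^-}\setminus A_\beta$. If $\alpha$ has length $n$, then
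$A_\alpha=\emptyset$. Otherwise $n$ successive moves from a point $x\in A_\alpha$
would lead to $y\in M$ with $\|(y-x)/s_\alpha-w\|\le4\sum|a_j|\vp_j$, and
\eqref{K} would imply \eqref{comp}. So, for each $\alpha$, every $x\in M$ lies in
$B_\beta$ for some initial segment $\beta$ of $\alpha$. Averaging over $\alpha$
shows that $M$ is covered by the sets
\[
U_j=\{x: x\in B_\beta\text{ for at least $N^j/n$ words $\beta$ of length $j$}\}.
\]

Let $\gamma$ be a $(v_j,\vp_j)$-fragment. Fix a word $\beta'$ of length $j-1$ and
put $D=\gamma^{-1}(A_{\beta'}^\rho)$. Suppose that $\beta^-=\beta'$ and
$\|\gamma(t)-x\|<\rho$ with $x\in B_\beta$. Take $\alpha$ extending $\beta$ for
which the condition above fails at $x$, and put $h=s_\alpha a_j$. Then
\[
\tfrac12\vp_j|h|\le\dist(t+h,D)\le|h|.
\]
The second inequality holds because $t\in D$. If the first failed, some $t'\in D$
would satisfy $\|\gamma(t')-\gamma(t)-hv_j\|\le2\vp_j|h|$, and then
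$\dist(x+hv_j,A_{\beta'})\le3\vp_j|h|$, contrary to the choice of $\alpha$.

For different $\alpha$, the sets $\{u:\frac12\vp_j|h|\le\dist(u,D)\le|h|\}$ are
disjoint subsets of $[-1,2]$. Hence
$\sum_{\beta^-=\beta'}|\gamma^{-1}(B_\beta^\rho)|\le3$. Summing over $\beta'$
gives $\frac{N^j}n|\gamma^{-1}(U_j^\rho)|\le3N^{j-1}$.
\end{proof}

From now on we use the convention $\dist(x,\emptyset)=1$.

\begin{proposition}\label{field}
There are cones $(v_i,\vp_i)$ and closed sets $M_i\subset M$, $i\in\bn$, with the
following properties, where $I(x)=\{i:x\in M_i\}$.
\begin{enumerate}[i)]
\item If the cones indexed by a finite set $I$ are incompatible, then
$\inf_{x\in M}\max_{i\in I}\dist(x,M_i)>0$.
\item Let $\gamma$ be a Lipschitz map from a compact subset of $\br$ into $M$.
For almost every $t$ with $\gamma'(t)\ne0$ there are indices $i\in I(\gamma(t))$
with $\vp_i$ arbitrarily small and
$\big\|v_i-\gamma'(t)/\|\gamma'(t)\|\big\|\le\vp_i$.
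\end{enumerate}
\end{proposition}

\begin{proof}
List the finite incompatible sets of cones as $F_1,F_2,\dots$. Apply Lemma
\ref{cover} to $F_p$ with $\eta=2^{-p-k}$, $k\in\bn$, to get numbers $\rho_{p,k}$
and covers $(U_{p,k,c})_{c\in F_p}$. For a cone $c$ and $l\in\bn$ put
\[
M_{c,l}=M\setminus\bigcup_{p:\,c\in F_p}\ \bigcup_{k\ge l}U_{p,k,c}^{\rho_{p,k}},
\]
and enumerate the pairs $(c,l)$ by $i\in\bn$. If the cones indexed by $I$ form
$F_p$, and $k$ exceeds all the numbers $l$ involved, then the infimum in i) is at
least $\rho_{p,k}$.

A $c$-fragment lies outside $M_{c,l}$ on a set of measure at most $2^{1-l}$. So it
lies in $\bigcup_lM_{c,l}$ almost everywhere. Now let $\gamma$ be as in ii) and
fix $\vp=2^{-k}$. Each $t$ with $\gamma'(t)\ne0$ belongs to one of the countably
many closed sets
\[
\{t:\|\gamma(s)-\gamma(t)-\lambda(s-t)v\|\le\tfrac12\vp\lambda|s-t|
\text{ whenever }|s-t|<1/p\},
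\]
where $(v,\vp)$ is a cone, $\lambda>0$ is rational and $p\in\bn$. Then
$\big\|v-\gamma'(t)/\|\gamma'(t)\|\big\|\le\vp$. On short pieces of such a set,
$\gamma$ becomes a $(v,\vp)$-fragment after an affine change of variable. This
proves ii).
\end{proof}

Call $I\subset\bn$ compatible if the cones it indexes are compatible. By i), each
$I(x)$ is compatible. We write $I_m=I\cap[1,m]$ and $I_m(x)=I(x)\cap[1,m]$.

\subsection{Jumps}
For $I\subset\bn$ and $0<\theta\le1$ define a seminorm on $Y$ by
\[
q_{I,\theta}(u)=\inf\Big\{\Big\|u-\sum_{i\in I}a_iv_i\Big\|
+\sum_{i\in I}|a_i|\vp_i^\theta\Big\},
\]
where the sums are finite, and put $q_I=q_{I,1}$. These seminorms are at most
$\|\cdot\|$ and decrease when $I$ or $\theta$ increases. Also
$q_{I_m,\theta}\to q_{I,\theta}$ pointwise, and
\begin{equation}\label{mu}
q_{I,\theta}\ge\mu_m\|\cdot\|\quad\text{if }I\subset[1,m],\qquad
\text{where }\mu_m=\min_{i\le m}\vp_i .
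\end{equation}
If $I$ is compatible, then \eqref{comp} gives
\begin{equation}\label{comp2}
\|u\|\le K\min\{\|u_T\|,\|u_S\|\}+8Kq_I(u)\qquad(u\in Y).
\end{equation}

Choose $0=N_0<N_1<\cdots$ so that the $T$- and $X$-components of $v_1,\dots,v_m$
are supported in the first $N_m$ coordinates. Let $P_m$ be the contractive
projection on $Y$ that keeps the first $N_m$ coordinates of $u_T$ and of $u_X$,
and annihilates everything else. Put $C_1=200K^2$. We say that $I$ is
\emph{$k$-controlled} if
\[
\|u\|\le C_1(\|P_ku\|+q_I(u))\qquad(u\in Y).
\]
A compatible set $I\subset[1,k]$ is $k$-controlled, by \eqref{comp2} and because
$\|Q_{N_k}u_T\|\le q_I(u)$.

The \emph{jumps} $m_1<m_2<\cdots$ of a compatible set $I$ are defined as follows.
Put $m_0=0$, and let $m_{l+1}$ be the least $m>m_l$ such that $I_m$ is not
$m_l$-controlled, if there is one. The jumps of $I_k$ are exactly the jumps of
$I$ that are at most $k$.

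\begin{lemma}\label{jumps}
The number of jumps of a compatible set is bounded in terms of $K$.
\end{lemma}

\begin{proof}
Suppose that $I$ has at least $2n$ jumps, and let $n\le l<2n$. Some unit vector
$u$ satisfies $\|P_{m_l}u\|+q_{I_{m_{l+1}}}(u)<1/C_1$. Hence there is
$w_l\in\operatorname{span}\{v_i:i\in I_{m_{l+1}}\}$ with
\[
\tfrac12\le\|w_l\|\le2,\qquad\|P_{m_l}w_l\|<1/C_1,\qquad q_I(w_l)<1/C_1 .
\]
By \eqref{comp2}, $\|(w_l)_T\|\ge1/(4K)$. Moreover $(w_l)_T$ is within $1/C_1$ of
a block supported in $(N_{m_l},N_{m_{l+1}}]$, and $N_{m_n}\ge n$. Let $\tau$ be
the type $2$ constant of $S$, and choose signs so that $w=\sum_l\pm w_l$ has
$\|w_S\|\le2\tau\sqrt n$. By \eqref{tsi} and \eqref{comp2},
\[
\frac n{10K}\le\frac n2\Big(\frac1{4K}-\frac1{C_1}\Big)-\frac n{C_1}
\le\|w\|\le2K\tau\sqrt n+\frac n{25K}.
\]
Thus $\sqrt n\le34K^2\tau$.
\end{proof}

For $k\ge1$ and $J\subset[1,k-1]$, the seminorm
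\[
\nu_{k,J}(u)=\inf\{q_J(u'):P_ku'=P_ku\}
\]
depends only on the finite-dimensional vector $P_ku$. So we can fix a finite set
$\Lambda_{k,J}\subset Y^*$ with
\[
\tfrac12\nu_{k,J}\le\max_{\omega\in\Lambda_{k,J}}|\omega|\le\nu_{k,J}\le q_J .
\]

\begin{lemma}\label{norming}
Let $I\subset[1,m]$ be compatible and let $u\in Y$. There are $k$, equal to $m+1$
or to a jump of $I$, and $\omega\in\Lambda_{k,I_{k-1}}$ such that
$\|P_{m+1}u\|\le C_2|\omega(u)|$.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_\ell$ be the jumps of $I$, and put $m_{\ell+1}=m+1$. Write
$J_l=I_{m_l-1}$ and $\nu_l=\nu_{m_l,J_l}$. For $0\le l\le\ell$ the set $J_{l+1}$
is $m_l$-controlled. In particular $\|u\|\le C_1q_{J_1}(u)$. If $1\le l\le\ell$
and $P_{m_l}u'=P_{m_l}u$, then
\[
q_{J_l}(u)\le q_{J_l}(u')+\|u-u'\|\le q_{J_l}(u')+C_1q_{J_{l+1}}(u-u').
\]
Therefore $q_{J_l}\le(1+C_1)\nu_l+C_1q_{J_{l+1}}$, and by iteration
\[
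\|\cdot\|\le(2C_1)^{\ell+1}(\nu_1+\dots+\nu_\ell+q_I).
\]
Apply this to all $u'$ with $P_{m+1}u'=P_{m+1}u$. They satisfy
$\nu_l(u')=\nu_l(u)$ and $\|u'\|\ge\|P_{m+1}u\|$. Taking the infimum gives
$\|P_{m+1}u\|\le(2C_1)^{\ell+1}\sum_{l\le\ell+1}\nu_l(u)$, and Lemma \ref{jumps}
concludes the proof.
\end{proof}

\subsection{Flattening linear functionals}
We shall apply Theorem \ref{flat} several times in succession, halving $\theta$
each time. The next lemma shows that, in tangent directions, the error made at one
step is negligible for the following step.

\begin{lemma}\label{ratio}
Let $x\in M$, $p\in\bn$ and $\theta=2^{1-p}$. For all large $m$,
\begin{equation}\label{star}
q_{I_m(x),\theta}(v_i)\le2^{-p-3}\,q_{I_m(x),\theta/2}(v_i)\quad
\text{for all $i\in I(x)$ with $\vp_i^\theta\le\mu_m/m$.}
\end{equation}
\end{lemma}

\begin{proof}
Write $q=q_{I(x),\theta}$, $q_m=q_{I_m(x),\theta}$ and
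$q'_m=q_{I_m(x),\theta/2}$. Let $k$ be the last jump of $I(x)$, or $0$ if there
is none. Then $I_m(x)$ is $k$-controlled for all $m\ge k$, so
$\|u\|\le C_1(\|P_ku\|+q(u))$. Consequently, a bounded sequence on which $q$ tends
to $0$ has a norm convergent subsequence. It follows that $\ker q$ is
finite-dimensional. It also follows that, if $\pi$ is a bounded projection onto
$\ker q$, there is $C=C(x,p)$ with
\[
\|u-\pi u\|\le Cq(u)\qquad(u\in Y).
\]
In particular $\|v_i-\pi v_i\|\le C\vp_i^\theta$ for $i\in I(x)$.

Since $\pi$ has finite rank, $\beta_m=\sup_{\|u\|\le1}q_m(\pi u)$ tends to $0$.
For $j\in I_m(x)$,
\[
q_m(\pi v_j)\le\min\{\beta_m,(1+C)\vp_j^\theta\}
\le\sqrt{(1+C)\beta_m}\;\vp_j^{\theta/2}.
\]
By the definition of $q'_m$, this gives $q_m(\pi u)\le\beta'_mq'_m(u)$ for all
$u$, with $\beta'_m\to0$. For $i$ as in \eqref{star}, we conclude from \eqref{mu}
that
\[
q_m(v_i)\le q_m(\pi v_i)+C\vp_i^\theta\le(\beta'_m+C/m)\,q'_m(v_i).\qedhere
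\]
\end{proof}

\begin{proposition}\label{linflat}
There are functions $\alpha_m\colon M\to[0,2]$, $m\ge0$, tending pointwise to
$0$, with the following property. Let $J\subset[1,m]$, let $\omega\in Y^*$
satisfy $|\omega|\le q_J$, let $\delta\colon M\to[0,\infty)$ be $1$-Lipschitz,
and let $0<\eta\le1$. There is a $3$-Lipschitz function $h\colon M\to\br$ with
$|h-\omega|\le\eta\delta$ and
\[
\lip h(x)\le\alpha_m(x)+\eta\quad\text{whenever $I_m(x)\subset J$ and $\delta(x)>0$.}
\]
\end{proposition}

\begin{proof}
Let $E_{m,p}$ be the set of points that satisfy \eqref{star}. Each of the finitely
many sets $\{x:I_m(x)=J'\}$ is locally closed, and on it \eqref{star} says that
$x$ avoids certain of the closed sets $M_i$. So $E_{m,p}$ is a $G_\delta$ set. Put
\[
\alpha_m(x)=\min\big(\{2\}\cup\{2^{1-p}:1\le p\le m,\ x\in E_{m,p}\}\big).
\]
By Lemma \ref{ratio}, $\alpha_m\to0$ pointwise. Let $O$ be the open set
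$\{x\in M:I_m(x)\subset J\}$.

\smallskip
\textit{Step 1: the function $\omega$ is a uniform limit of $2$-Lipschitz
functions $g$ with $\lip g\le\alpha_m$ on $O$.} This is trivial for $m=0$, so let
$m\ge1$. Write $J(z)=J\cap I(z)$, and for $p\ge0$ put
\[
d_p(x,y)=\inf\sum_{l=1}^nq_{J(z_{l-1})\cap J(z_l),\,2^{-p}}(z_l-z_{l-1}),
\]
the infimum being over all chains $x=z_0,\dots,z_n=y$ in $M$. By \eqref{mu},
\[
\mu_m\|x-y\|\le d_0(x,y)\le d_1(x,y)\le\dots\le\|x-y\|.
\]
Moreover
\begin{equation}\label{local}
d_p(x,y)\ge q_{J(x),2^{-p}}(x-y)\quad\text{for $y$ close enough to $x$.}
\end{equation}
Indeed, $J(z)\subset J(x)$ on a ball of some radius $r>0$ about $x$. A chain
inside this ball costs at least the right-hand side of \eqref{local}, and any
other chain costs at least $\mu_mr$.

The function $g_0=\omega$ is $1$-Lipschitz for $d_0$. For $p=1,\dots,m$ we obtain
$g_p$ by applying Theorem \ref{flat} to $g_{p-1}$, the metric $2^{-p}d_p$ and the
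set $E_{m,p}\cap O$, with an arbitrarily small error. By induction, $g_p$ is then
$(2-2^{-p})$-Lipschitz for $d_p$.

We must check the hypothesis of that theorem. Let $\theta=2^{1-p}$, and suppose
that $\gamma\colon A\to E_{m,p}\cap O$ is a map of the forbidden kind. Shrinking
$A$, we may assume that $J(\gamma(t))=I_m(\gamma(t))$ is a fixed set $J'$. Then
\[
|s-t|\le2d_{p-1}(\gamma(s),\gamma(t))\le2q_{J',\theta}(\gamma(s)-\gamma(t)),
\qquad d_p(\gamma(s),\gamma(t))\le2^{p+1}|s-t|.
\]
Together with \eqref{local}, this gives, for almost every $t\in A$,
\[
q_{J',\theta}(\gamma'(t))\ge\tfrac12,\qquad q_{J',\theta/2}(\gamma'(t))\le2^{p+1}.
\]
On the other hand, Proposition \ref{field} ii) and \eqref{star} give
$q_{J',\theta}(\gamma'(t))\le2^{-p-3}q_{J',\theta/2}(\gamma'(t))$ almost
everywhere. This is a contradiction.

For $x\in E_{m,p}\cap O$, properties ii) and iii) of Theorem \ref{flat} yield
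$\lip g_m(x)\le\sum_{l\ge p}2^{-l}=2^{1-p}$. So $g=g_m$ is as required.

\smallskip
\textit{Step 2.} For $l\in\mathbb Z$ take $g^{(l)}$ as in Step 1 with
$|g^{(l)}-\omega|\le2^l\eta/3$. Put $H(0,x)=\omega(x)$ and $H(2^l,x)=g^{(l)}(x)$,
and interpolate linearly in the first variable. Then $H$ is $\eta$-Lipschitz in
the first variable and $2$-Lipschitz in the second. Let $h(x)=H(\delta(x),x)$.
Near a point where $\delta>0$ only finitely many $g^{(l)}$ are involved, so $h$
has the required properties.
\end{proof}

\section{Embeddability into reflexive asymptotically uniformly smooth spaces}\label{S5}

A \emph{secant} of a map $\Psi$ on $M$ is a vector $(\Psi(x)-\Psi(y))/\|x-y\|$
with $x\ne y$. We say that a Lipschitz map from $M$ into a sequence space has
\emph{compact secants} if every coordinatewise limit of a sequence of its secants
belongs to that space. Our aim is a bi-Lipschitz map with compact secants into
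$\cL=\ell_2(c_0(\ell_2))$.

\subsection{The first coordinates}
By Proposition \ref{field} i), we can choose numbers $1=r_0>r_1>\cdots$ with
$r_m\le2^{-m}$ such that $\{i\le m:\dist(x,M_i)\le2^mr_m\}$ is compatible for
every $x\in M$.

\begin{proposition}\label{near}
There are $4$-Lipschitz functions $f_n\colon M\to[-2,2]$ such that
$\|f_n\|_\infty\to0$, $\lip f_n(x)\to0$ for every $x\in M$, and
\[
\|P_{m+1}(x-y)\|\le C_3\sup_n|f_n(x)-f_n(y)|+\frac{\|x-y\|}{4K}
\]
whenever $x,y\in M$ and $r_{m+1}<\|x-y\|\le r_m$.
\end{proposition}

\begin{proof}
\textit{Definition of the functions.} Put $\eta=1/(12KC_2)$. We use labels
$a=(k,J,\omega)$, with $J\subset[1,k]$, of two kinds.
\begin{itemize}
\item First kind: $k\ge0$ and $\omega\in\Lambda_{k+1,J}$. We let $\delta_a$ be the
constant $r_{k+1}$.
\item Second kind: $J$ is compatible, $k$ is a jump of $J$, and
$\omega\in\Lambda_{k,J_{k-1}}$. We put
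$\delta_a=2^{-k}\max_{i\in J}\dist(\cdot,M_i)$.
\end{itemize}
There are finitely many labels for each $k$. Let $h_a$ be the function that
Proposition \ref{linflat} gives for $\omega$, $\delta_a$ and $2^{-k}\eta$. Here
that proposition is applied to the pair $(k,J)$ for the first kind, and to
$(k-1,J_{k-1})$ for the second. Put
\[
\varphi_a=\min\big(\{2^{-k}\}\cup\{2^{-i}\dist(\cdot,M_i):i\le k,\ i\notin J\}\big).
\]
Let $\lambda_j(t)$ be the distance from $t$ to $\br\setminus[2^{-j-1},2^{2-j}]$,
and define
\[
f_{a,j}=\lambda_j(\varphi_a)\exp(\mathrm i\,2^{j-1}h_a)\qquad(j\ge k).
\]
Let $(f_n)$ enumerate the real and imaginary parts of these functions. We have
$|f_{a,j}|\le2^{1-j}$, and each $j$ occurs finitely often, so
$\|f_n\|_\infty\to0$. Also
\begin{equation}\label{df}
|f_{a,j}(x)-f_{a,j}(y)|\le|\varphi_a(x)-\varphi_a(y)|+|h_a(x)-h_a(y)|\le4\|x-y\|.
\end{equation}

\smallskip
\textit{The local Lipschitz constants.} Fix $x\in M$. The function $f_{a,j}$
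vanishes near $x$ unless $\varphi_a(x)\in[2^{-j-1},2^{2-j}]$. For a given $a$
this happens for at most four values of $j$, and it forces $I_k(x)\subset J$. By
\eqref{df}, it suffices to show that $\lip\varphi_a(x)$ and $\lip h_a(x)$ tend to
$0$ as $k\to\infty$ along the labels with $I_k(x)\subset J$.

Fix $i_0$. For $k$ large, the terms with $i\le i_0$ and $i\notin I(x)$ exceed
$2^{-k}$ near $x$, so they play no role in $\varphi_a$ there. Hence
$\lip\varphi_a(x)\le2^{-i_0}$ for $k$ large.

If $\delta_a(x)>0$ and $k\ge1$, then
$\lip h_a(x)\le\max\{\alpha_{k-1}(x),\alpha_k(x)\}+2^{-k}$. If $\delta_a(x)=0$,
then $a$ is of the second kind and $J=I_k(x)$. In that case $k$ is one of the
finitely many jumps of $I(x)$.

\smallskip
\textit{The lower estimate.} Let $r=\|x-y\|\in(r_{m+1},r_m]$. The set
\[
I=\{i\le m:\dist(x,M_i)\le2^ir\}
\]
is compatible. By Lemma \ref{norming} there is a label $a=(k,I_k,\omega)$, of the
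first kind with $k=m$ or of the second kind with $k\le m$, such that
$\|P_{m+1}(x-y)\|\le C_2|\omega(x-y)|$. In both cases $\delta_a(x)\le r$ and
$\delta_a(y)\le2r$. Thus
\[
|\omega(x-y)|\le|h_a(x)-h_a(y)|+3\eta r .
\]
By the definition of $I$ we have $r\le\varphi_a(x)\le2^{-k}$. Choose $j\ge k$
with $2^{-j}\le\varphi_a(x)\le2^{1-j}$. Then $\lambda_j(\varphi_a(x))\ge2^{-j-1}$
and $2^{j-1}|h_a(x)-h_a(y)|\le3$. By \eqref{phase},
\[
|h_a(x)-h_a(y)|\le4\pi|f_{a,j}(x)-f_{a,j}(y)|,
\]
and we may take $C_3=8\pi C_2$.
\end{proof}

If $M$ is compact, then $(f_n)\colon M\to c_0$ has compact secants. In general we
must also control the secants whose endpoints do not converge. This is done with
a Gaussian kernel.

\begin{lemma}\label{gauss}
There is a $6$-Lipschitz map $F\colon M\to c_0(\ell_2)$ with compact secants such
that $\sup_n|f_n(x)-f_n(y)|\le2\|F(x)-F(y)\|$ for all $x,y\in M$.
\end{lemma}

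\begin{proof}
The map $\Theta(x)=(x_X,(\sigma_{o_k}(x_X))_k)$ from $M$ into the Hilbert space
$\mathcal H=\ell_2(\cT)\oplus_2\ell_2$ is $1$-Lipschitz. Suppose that
$(\Theta(x_\nu))_\nu$ converges. Then the $X$-components of the $x_\nu$ converge
on each $\cT_k$, and their tails in $k$ are uniformly small. So they converge in
$X$, and $(x_\nu)$ converges by \eqref{K}.

By Schoenberg's theorem \cite{Sch} there is a map
$\Upsilon\colon\mathcal H\to\ell_2$ with
$\langle\Upsilon(u),\Upsilon(v)\rangle=e^{-\|u-v\|^2/2}$. It is $1$-Lipschitz and
takes values in the unit sphere. Put $b_n=\|f_n\|_\infty+1/n$, and
\[
\Upsilon_n(x)=\Upsilon(b_n^{-1/2}\Theta(x)),\qquad F_n=f_n\Upsilon_n,\qquad F=(F_n).
\]
Since $0\le\langle\Upsilon_n(x),\Upsilon_n(y)\rangle\le1$, we have
$|f_n(x)-f_n(y)|^2\le2\|F_n(x)-F_n(y)\|^2$. Also
\begin{equation}\label{dF}
\|F_n(x)-F_n(y)-(f_n(x)-f_n(y))\Upsilon_n(x)\|\le\sqrt{b_n}\,\|x-y\|,
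\end{equation}
so $F$ is $6$-Lipschitz.

Suppose that the secants of $F$ at the pairs $(x_\nu,y_\nu)$ converge
coordinatewise to $(\xi_n)$. We must show that $\|\xi_n\|\to0$. After passing to
a subsequence, one of the following holds for some $c>0$.
\begin{itemize}
\item $\|x_\nu-y_\nu\|\ge c$ for all $\nu$. Then $\|\xi_n\|\le2b_n/c$.
\item $x_\nu$ and $y_\nu$ converge to the same point $x\in M$. Then
$\|\xi_n\|\le\lip f_n(x)+\sqrt{b_n}$, by \eqref{dF}.
\item The points $\Theta(x_\nu)$ are $c$-separated. Then every weak cluster point
of $(\Upsilon_n(x_\nu))_\nu$ has norm at most $e^{-c^2/4b_n}$. By \eqref{dF},
$\|\xi_n\|\le4e^{-c^2/4b_n}+\sqrt{b_n}$.\qedhere
\end{itemize}
\end{proof}

\subsection{The remaining coordinates}

\begin{lemma}\label{far}
Let $(\delta_s)_{s\in\cT}$ be positive numbers. There is a $2$-Lipschitz map
$G=(G_k)\colon M\to\cL$ with compact secants such that
\[
\sigma_s((x-y)_X)\le16\pi\|G_k(x)-G_k(y)\|+\delta_s\qquad(x,y\in M,\ s\in\cT_k).
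\]
\end{lemma}

\begin{proof}
Only $X$-components occur, and we drop the subscript $X$. The coordinates of $G_k$
are the functions
\[
g(x)=\min\{2^{-j},\sigma_t(x)\}\,
\exp\Big(\mathrm i\,2^j\sum_{s\preceq u\preceq t}\pm x(u)\Big),
\]
for all $s\preceq t$ in $\cT_k$, all choices of signs, and all $j\ge0$ with
$2^j\le2/\delta_s$. Here $\mathbb C$ is viewed as a plane in $\ell_2$. There are
finitely many functions for each pair $(s,t)$, and
\begin{equation}\label{dg}
|g(x)-g(y)|\le\sigma_t(x-y)+\min\{1,2\sigma_t(x)/\delta_s\}\,\sigma_s(x-y)
\le2\sigma_{o_k}(x-y).
\end{equation}

Consider a sequence of pairs $x_\nu\ne y_\nu$ in $M$. Passing to a subsequence,
we may assume that $\sigma_t(x_\nu-y_\nu)/\|x_\nu-y_\nu\|\to\beta_t$ and
$\sigma_t(x_\nu)\to\beta'_t$ for every $t$. Since
\[
\sum_{t\in\cT_k}\sigma_t(z)^2\le(k+1)^2\|z\|_2^2,
\]
both $\beta$ and $\beta'$ are square summable on $\cT_k$. By \eqref{dg}, a limit
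of the corresponding secants of $g$ has modulus at most
$\beta_t+\min\{1,2\beta'_t/\delta_s\}\beta_s$. This exceeds a given $\vp>0$ for
only finitely many pairs $s\preceq t$ in $\cT_k$. So the coordinatewise limits of
secants of $G_k$ lie in $c_0(\ell_2)$. As $G_k(0)=0$, so do the values of $G_k$.
Together with \eqref{dg}, this shows that $G$ is a $2$-Lipschitz map into $\cL$
with compact secants.

Now suppose that $\sigma=\sigma_s(x-y)\ge\delta_s$. Choose $j\ge0$ with
$1<2^j\sigma\le2$, and choose $t_0\succeq s$ with
$\sum_{s\preceq u\preceq t_0}|x(u)-y(u)|\ge3\sigma/4$. Let $t$ be the last node
between $s$ and $t_0$ such that
$\sum_{t\preceq u\preceq t_0}|x(u)-y(u)|\ge\sigma/4$. Then
\[
\sigma/2\le\sum_{s\preceq u\preceq t}|x(u)-y(u)|\le\sigma,\qquad
\max\{\sigma_t(x),\sigma_t(y)\}\ge\sigma/8 .
\]
Take for $g$ the signs of $x-y$. The phases of $g(x)$ and $g(y)$ then differ by a
number in $[\frac12,2]$, and one of the two moduli is at least $\sigma/8$. By
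\eqref{phase}, $|g(x)-g(y)|\ge\sigma/(16\pi)$.
\end{proof}

\subsection{The embedding}
The last ingredient is the interpolation method of Davis, Figiel, Johnson and
Pe\l czy\'nski \cite{DFJP}. Let $W$ be a weakly compact, convex and symmetric
subset of $\cL$, and let $|\cdot|_n$ be the gauge of $2^nW+2^{-n}B_\cL$. They
proved that the space of vectors for which the norm $(\sum_n|z|_n^2)^{1/2}$ is
finite is reflexive.

\begin{lemma}\label{factor}
Let $\Psi\colon M\to\cL$ be a $1$-Lipschitz map with compact secants. There is a
reflexive space $Z\subset\cL$, with a $1$-unconditional basis satisfying
\eqref{upper}, such that $\|\cdot\|_\cL\le3\|\cdot\|_Z$ and all secants of $\Psi$
lie in the unit ball of $Z$.
\end{lemma}

\begin{proof}
The coordinatewise closure $\Sigma$ of the set of secants is a coordinatewise
compact subset of $B_\cL$. Let $W$ be the set of sequences $z$ for which there is
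a Borel probability measure $\mu$ on $\Sigma$ such that
\[
z(i)^2\le\int_\Sigma\xi(i)^2\,d\mu(\xi)\quad\text{for every coordinate }i .
\]
By dominated convergence, $W\subset B_\cL$. The set $W$ is convex and solid. It is
coordinatewise compact, because the probability measures on $\Sigma$ form a
weak$^*$ compact set. As the basis of $\cL$ is shrinking, $W$ is weakly compact.
Taking convex combinations of measures shows that the gauge $\|\cdot\|_W$
satisfies \eqref{upper}. So does the norm of $\cL$. Put
\[
\|z\|_n^2=\inf\{4^{-n}\|a\|_W^2+4^n\|b\|_\cL^2:z=a+b\},\qquad
\|z\|_Z^2=\sum_{n\ge1}\|z\|_n^2 .
\]
In the infimum, $a$ and $b$ can be taken supported in the support of $z$. Hence
$\|\cdot\|_Z$ is a lattice norm satisfying \eqref{upper}. Since
$|\cdot|_n\le\|\cdot\|_n\le\sqrt2\,|\cdot|_n$, the space $Z$ on which this norm
is finite is reflexive. Its norm is therefore order continuous, so the unit
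vectors that it contains form a $1$-unconditional basis. Finally, $W\subset B_Z$
and $\|z\|_\cL\le3\|z\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\textit{Bounded spaces.} Scale the metric space to have diameter at most $1$.
Normalize its three embeddings to be $1$-Lipschitz and to vanish at a common
point. Together they embed it into $Y$ with distortion at most $K$, and the
closure $M$ of the image satisfies \eqref{K}. It suffices to embed $M$.

If $s\in\cT_k$ is the $n$-th node of $\cT$, put $\delta_s=2^{-k}r_n/(4K)$. Take
$F$ and $G$ from Lemmas \ref{gauss} and \ref{far}, and let
\[
\Psi(x)=(x_X,F(x),G(x))\in\ell_2(\cT)\oplus_2c_0(\ell_2)\oplus_2\cL .
\]
The target is a coordinate subspace of a copy of $\cL$. The map $\Psi$ is
$7$-Lipschitz and has compact secants.

Let $r=\|x-y\|\in(r_{m+1},r_m]$ and $u=(x-y)_X$. Let $u'$ be the restriction of
$u$ to the nodes beyond the first $N_{m+1}$. This set of nodes is stable under
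passing to successors, and each $s\in\cT_k$ in it has $\delta_s\le2^{-k}r/(4K)$.
By Lemma \ref{far},
\[
\|u'\|_X\le\|u\|_2+16\pi\|G(x)-G(y)\|+\frac r{4K}.
\]
By Proposition \ref{near} and Lemma \ref{gauss},
\[
\|u-u'\|_X\le\|P_{m+1}(x-y)\|\le2C_3\|F(x)-F(y)\|+\frac r{4K}.
\]
Since $\|u\|_X\ge r/K$, we obtain $r\le C_4\|\Psi(x)-\Psi(y)\|$. Now apply Lemma
\ref{factor} to $\Psi/7$. The map $\Psi-\Psi(0)$ embeds $M$ into the resulting
space $Z$ with distortion at most $21C_4$.

\smallskip
\textit{Unbounded spaces.} We use the usual gluing over annuli. Let $d$ be the
metric, fix a base point $o$, and write $|x|=d(o,x)$. For $n\in\mathbb Z$, the
first part gives a space $Z_n$ and a $1$-Lipschitz embedding $\Psi_n$ of
$\{|x|\le2^{n+3}\}$ into $Z_n$, with $\Psi_n(o)=0$ and with $C_5$-Lipschitz
inverse. Let $\chi\colon\br\to[0,1]$ be $2$-Lipschitz, equal to $1$ on $[1,4]$
and equal to $0$ outside $(\frac12,5)$. Consider the map
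\[
x\mapsto\big(|x|,\,(\chi(2^{-n}|x|)\Psi_n(x))_{n\in\mathbb Z}\big)\in
Z:=\br\oplus_2\Big(\sum_nZ_n\Big)_{\ell_2}.
\]
Each component is $11$-Lipschitz, and at most five components are nonzero at any
point. Let $|y|\le|x|$ and $x\ne y$. If $|x|\le2|y|$, then for some $n$ the cutoff
equals $1$ at both $x$ and $y$. Otherwise $|x|-|y|\ge d(x,y)/3$. So the distortion
is bounded in terms of $K$. The space $Z$ is reflexive and has a
$1$-unconditional basis satisfying \eqref{upper}.
\end{proof}

\section{Applications}\label{S6}

Theorem \ref{B} extends to families because its constants are uniform.

\begin{corollary}\label{family}
Let $(M_i)_{i\in I}$ be a family of metric spaces that embeds with uniformly
bounded distortion into each of $T$, $S$ and $X$. Then it embeds with uniformly
bounded distortion into a reflexive space $Z$ with
\[
\overline\rho_Z(t)\le\sqrt{1+t^2}-1\qquad(t>0).
\]
If $I$ is countable, then $Z$ can be taken separable, with a $1$-unconditional
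basis.
\end{corollary}

\begin{proof}
Let $Z$ be the $\ell_2$-sum of $\ell_2$ and of the spaces given by Theorem
\ref{B}. It is reflexive and satisfies \eqref{upper}. If $y$ is a finitely
supported unit vector, then $\|y+tz\|\le\sqrt{1+t^2}$ for all unit vectors $z$
that vanish on the support of $y$. Such vectors $y$ are dense in the unit sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{notAUS}, a family of test-spaces would embed with uniformly bounded
distortion into $T$, $S$ and $X$. By Corollary \ref{family} it would then embed
with uniformly bounded distortion into a reflexive space in $\langle AUS\rangle$,
which is separable if the family is countable. This is a contradiction.
\end{proof}

The same argument applies to every class that excludes $T$, $S$ and $X$ and
contains the spaces of Corollary \ref{family}.

\begin{corollary}
Let $\cB_{amb}$ contain all reflexive spaces, and let $1<p\le2$. None of the
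following classes has a family of test-spaces within $\cB_{amb}$:
\begin{enumerate}[i)]
\item the class $\langle AUS\rangle$,
\item the class of reflexive spaces in $\langle AUS\rangle$,
\item the class of spaces, or of reflexive spaces, with an equivalent norm
satisfying $\overline\rho(t)=O(t^p)$.
\end{enumerate}
\end{corollary}

In particular, asymptotic uniform convexity cannot be removed from the theorem of
Baudier, Kalton and Lancien, whatever metric spaces replace the trees.

Our proof needs a space of non-trivial type outside $\langle AUS\rangle$, in Lemma
\ref{jumps}. For this reason it does not decide the analogue of Problem \ref{Pb}
within the smaller class of reflexive spaces with an unconditional asymptotic
structure.

\end{document}
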